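\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}

\title{Threshold Resonances of Pauli Operators with Arbitrary Finite Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

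\begin{document}

\begin{abstract}
We study the zero modes of the two-dimensional Pauli operator under a weak short-range perturbation $\eps V$, assuming only that the magnetic field is integrable. We prove that every positive eigenvalue of the compression of $V$ to the zero eigenspace gives rise to resonances. Neither simplicity nor a Fermi Golden Rule condition is needed. For non-integer flux we obtain the optimal exponent in the error term of the decay law. For simple eigenvalues we compute the widths, which contain a slowly varying factor determined by the tail of the field. This settles the finite flux question of Breuer and Kova\v{r}\'{\i}k.
\end{abstract}

\maketitle

\section{\bf Introduction and outline of the main results}

\subsection{Basic set up}
Let $B\in L^1(\R^2)$ be a real magnetic field with vector potential $A$. The Pauli operator is the direct sum of the operators $P_\pm(A)=(i\nabla+A)^2\pm B$, and its kernel is governed by the flux
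$$
\alpha=\frac1{2\pi}\int_{\R^2}B(x)\,dx .
$$
By symmetry we may take $\alpha\ge0$. The kernel then belongs to $P_-(A)$. It is trivial for $\alpha<1$ and non-trivial for $\alpha>1$, see \cite{ac,ev}. We write
$$
H_0=P_-(A),\qquad H_\eps=H_0+\eps V,\qquad \mu={\rm dist}(\alpha,\Z),
$$
and denote by $P_0$ the projection onto $\ker H_0$.

An attractive potential turns the zero modes into negative eigenvalues \cite{fmv,baur}. A repulsive one pushes them into the continuum. As in \cite{orth,hun,jn}, we call a unit vector $\psi$ and a number $\lambda_\eps=x_\eps-i\gamma_\eps$ with $\gamma_\eps>0$ a \emph{resonance} if
\begin{equation}\label{eq-res}
\delta_\eps=\sup_{t\ge0}\big|\ip{\psi}{e^{-itH_\eps}\psi}-e^{-it\lambda_\eps}\big|\to0\qquad\text{as }\eps\searrow0 .
\end{equation}

Breuer and Kova\v{r}\'{\i}k \cite{bk} proved \eqref{eq-res} for eigenfunctions of $P_0VP_0$ with eigenvalue $\kappa>0$, and computed $\gamma_\eps$. For $\alpha\notin\Z$ they obtained $\delta_\eps=O(\eps^\mu)$ and, generically, $\gamma_\eps\asymp\eps^{1+\mu}$. Their assumptions are the following:
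\begin{itemize}
\item $B$ is continuous and $O(|x|^{-7-\delta})$, and $V=O(|x|^{-6-\delta})$, for some $\delta>0$;
\item $\kappa$ is simple;
\item if $\alpha>2$, certain coupling coefficients do not all vanish.
\end{itemize}
The decay conditions come from the resolvent expansions of \cite{ko}. In \cite[Sec.~2.1]{bk} the results are expected to hold for every field of finite flux, and the optimality of the error term is left open. Related work treats odd dimensions \cite{jn}, degenerate eigenvalues \cite{jn2}, a vanishing Fermi Golden Rule constant \cite{cjn}, and magnetic perturbations in dimension three \cite{ejk}.

\subsection{Main results}
We assume only that $B\in L^1(\R^2)$ and that $|V(x)|\lesssim(1+|x|)^{-\rho}$ for some $\rho>1$. The precise statements are Theorems \ref{thm-1} and \ref{thm-2} and Proposition \ref{prop-opt}.

\subsection*{Existence of resonances}
Let $\kappa>0$ be any eigenvalue of $P_0VP_0$, with eigenprojection $P_\kappa$. We construct a matrix $M_\eps=\kappa\eps+o(\eps)$ on the range of $P_\kappa$ such that
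$$
\sup_{t\ge0}\big\|P_\kappa e^{-itH_\eps}P_\kappa-e^{-itM_\eps}\big\|\to0 .
$$
For non-integer flux the error is at most $\eps^{\mu-o(1)}$. Every eigenvalue of $M_\eps$ has width at least $\eps^{\alpha+o(1)}$, so there is no non-vanishing condition to impose.

\subsection*{The widths}
The tail of the field enters through the function
\begin{equation}\label{eq-L}
L(r)=\exp\int_1^r\frac{\alpha-\alpha(t)}{t}\,dt,\qquad \alpha(t)=\frac1{2\pi}\int_{|x|<t}B(x)\,dx,
\end{equation}
evaluated at the wavelength $R=(\kappa\eps)^{-1/2}$. For instance, if $1<\alpha<2$, then
$$
\gamma_\eps=(1+o(1))\Big[C_1\,L(R)^2\,\eps^{\alpha}+C_2\,\frac{|w(R)|^2}{L(R)^2}\,\eps^{3-\alpha}\Big],
$$
with explicit constants $C_1,C_2>0$ and the coefficient $w(R)$ of \eqref{eq-w}. When $L$ has a finite positive limit and $w$ converges, this is the power law of \cite{bk}.

\subsection*{Optimality}
For simple $\kappa$ one always has $\delta_\eps\gtrsim\gamma_\eps/\eps$. Hence for non-integer flux, generically, $\delta_\eps=\eps^{\mu+o(1)}$. There are smooth integrable fields for which both the pure power law and the bound $\delta_\eps=O(\eps^\mu)$ fail. For integer flux no rate of convergence holds for all integrable fields. So the expectation of \cite{bk} is correct as regards existence and exponents, but the factor $L$ cannot be dropped. For the rapidly decaying fields covered by \cite{bk}, the bound $O(\eps^\mu)$ and the remainder estimates for $\gamma_\eps$ given there remain finer than ours.

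\subsection{Organization of the paper}
We use no threshold expansion of the resolvent. Instead we rescale by $R$, so that the field concentrates to an Aharonov--Bohm flux. Section \ref{sec-prelim} contains estimates inside and outside one wavelength. The exterior estimate is the main new ingredient. It uses a gauge in which an integrable field becomes a short-range potential of bounded variation in the angle.

Section \ref{sec-exist} proves the decay law. The use of a confined operator is borrowed from the theory of shape resonances \cite{cdks}. The Schur complement and the comparison with a Lorentzian follow \cite{jn,bk}, and the treatment of distant energies follows \cite{hun}. Section \ref{sec-simple} deals with widths and optimality. Two technical proofs are given in the appendices.

\section{\bf Preliminaries and notation}\label{sec-prelim}

\subsection{Hypothesis}
\begin{assumption}\label{ass}
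The field $B\in L^1(\R^2)$ is real and $\alpha\ge1$. The potential $V$ is real and $|V|\lesssim\x^{-\rho}$ for some $\rho>1$. The number $\kappa>0$ is an eigenvalue of $P_0VP_0$, with eigenspace $\mathscr E$ and eigenprojection $P_\kappa$.
\end{assumption}

\subsection{Notation}
We write $\zeta=x_1+ix_2=re^{i\theta}$, $\x=(1+r^2)^{1/2}$ and $\dot\R^2=\R^2\setminus\{0\}$. The $L^2$ norm over $\{r<\ell\}$ is $\|\cdot\|_{r<\ell}$, and similarly for other regions. Inner products are linear in the second entry. Constants in $\lesssim$ and $\asymp$ may depend on $B,V,\kappa$ and on fixed exponents, but not on $\eps$ or the spectral parameter. A real number is \emph{regular} if it is not in $\Z\pm\alpha$. The Bessel, Macdonald and first Hankel functions are $\mathsf J_\nu,\mathsf K_\nu,\Ha_\nu$.

\subsection{The gauge and the Aharonov--Casher states}
Put
\begin{equation}\label{eq-h}
h(x)=-\frac1{2\pi}\int B(y)\log\frac{|x-y|}{\max(1,|y|)}\,dy,\qquad h_R(x)=h(Rx)-\log\big(R^{-\alpha}L(R)\big).
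\end{equation}
Then $-\Delta h=B$, and the circular mean of $h$ is $\log(r^{-\alpha}L(r))$. Thus $h_R$ is given by the same integral with $B_R=R^2B(R\,\cdot)$ in place of $B$. Since $\alpha(t)\to\alpha$, we have $L(cR)/L(R)\to1$ for every $c>0$, and
\begin{equation}\label{eq-potter}
L(r)/L(r')\lesssim\max(r/r',r'/r)^\delta\qquad(r,r'\ge1,\ \delta>0).
\end{equation}

\begin{lem}\label{lem-h}
Let $1\le p<2$ and $1\le q<\infty$. Then $h\in W^{1,p}_\loc(\R^2)$ and $e^{\pm h}\in L^q_\loc(\R^2)$. As $R\to\infty$, $h_R\to-\alpha\log r$ in $W^{1,p}_\loc(\dot\R^2)$ and $e^{\pm h_R}\to r^{\mp\alpha}$ in $L^q_\loc(\dot\R^2)$.
\end{lem}

\begin{proof}
For $x$ in a compact set the kernel in \eqref{eq-h} is bounded by $C+\log_+|x-y|^{-1}$. A field $b$ therefore contributes a term $h_b$ of size $O(\|b\|_1)$ in $W^{1,p}_\loc$. By Jensen's inequality, as in \cite{bm}, $e^{q|h_b|}$ is bounded in $L^1_\loc$ when $q\|b\|_1\le2\pi$. For the first claim, split $B$ into a bounded compactly supported part and a part small in $L^1$. For the second, fix $\delta>0$. The part of $B_R$ outside $\{r<\delta\}$ tends to zero in $L^1$, and the contribution of the rest tends to $-\alpha\log r$ in $C^1_\loc(r>\delta)$.
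\end{proof}

Let $D=2e^h\bar\partial e^{-h}$ on its maximal domain in $L^2$. It is closed and densely defined, and its adjoint acts as $D^\dagger=-2e^{-h}\partial e^h$. Following \cite{ev} we define $H_0=D^*D$. For bounded $B$ this is the usual operator $P_-(A)$, up to a gauge transformation. For real, bounded, Lipschitz $\chi$ and $u\in\dom H_0$,
\begin{equation}\label{eq-ims}
\re\ip{\chi^2u}{H_0u}=\|D(\chi u)\|^2-\big\||\nabla\chi|u\big\|^2 .
\end{equation}

Set
$$
e_m=\zeta^me^h,\qquad N_m=R^{m+1-\alpha}L(R)\qquad(m\ge0).
$$
By Lemma \ref{lem-h}, $Re_m(Rx)/N_m\to r^{m-\alpha}e^{im\theta}$. Summing over dyadic annuli gives
\begin{equation}\label{eq-kar}
\|e_m\|_{r>R}\asymp N_m\quad(m<\alpha-1),\qquad \|e_m\|_{r<R}\asymp N_m\quad(m>\alpha-1).
\end{equation}
If $Du=0$, then $e^{-h}u$ is entire, and it is polynomially bounded by Lemma \ref{lem-h}. So $\ker H_0$ is spanned by those $e_m$ which are in $L^2$. For integer $\alpha$ the function $e_{\alpha-1}$ may or may not be in $L^2$. In both cases
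\begin{equation}\label{eq-Lambda}
\Lambda(R):=\|e_{\alpha-1}\|^2_{r<R}=R^{o(1)},\qquad L(R)^2=o(\Lambda(R)),
\end{equation}
because the annulus $R/K<r<R$ contributes $(2\pi\log K+o(1))L(R)^2$ for each $K$.

\subsection{Rescaling}
From now on $R=(\kappa\eps)^{-1/2}$. The unitary map $u\mapsto Ru(R\,\cdot)$ transforms $RD$, $R^2H_0$ and $R^2H_\eps$ into
$$
\cD=2e^{h_R}\bar\partial e^{-h_R},\qquad\cH_0=\cD^*\cD,\qquad \cH=\cH_0+V_R,\qquad V_R=\kappa^{-1}V(R\,\cdot).
$$
Replacing $h_R$ by $-\alpha\log r$ gives differential expressions $\cD_\infty,\cH_\infty$ on $\dot\R^2$. On $u_m(r)e^{im\theta}$, the first acts as $e^{i\theta}(\partial_r+\frac{\alpha-m}r)$ and the second as the Bessel operator of order $\alpha-m$.

\begin{lem}\label{lem-comp}
Let $u$ and $\cH_0u$ be bounded in $L^2_\loc(\dot\R^2)$ along a sequence $\eps\to0$. Along a subsequence, $u\to u_\infty$ and $\cD u\to\cD_\infty u_\infty$ in $L^2_\loc(\dot\R^2)$ and in $L^2$ of each circle $r=\rm const$. Moreover $\cH_0u\rightharpoonup\cH_\infty u_\infty$.
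\end{lem}

\begin{proof}
By \eqref{eq-ims}, $\cD u$ is locally bounded in $L^2$. So $f=e^{-h_R}u$ and $\bar\partial f$ are bounded in $L^p_\loc$ for all $p<2$, and $f$ is bounded in $W^{1,p}_\loc$. By Sobolev's inequality and Lemma \ref{lem-h}, so is $u$. The same argument, with $\partial$ and $e^{h_R}\cD u$, applies to $\cD u$. Now use the compactness of the Sobolev and trace embeddings.
\end{proof}

We call a function $u=\sum u_m(r)e^{im\theta}$
\begin{itemize}
\item \emph{admissible} if $u$ and $r^{\sigma-1}\cD_\infty u$ are in $L^2(r<1)$ for all $\sigma>0$;
\item \emph{outgoing} if $r^{1/2}\big(u_m+iu_m'+i\frac{\alpha-m}{r}u_m\big)\to0$ as $r\to\infty$, for every $m$.
\end{itemize}
Consider $(\cH_\infty-1)u=0$ in the mode $m$. Its outgoing solutions are the multiples of $\Ha_{\alpha-m}$. Its admissible solutions are the multiples of the real function $j_m$, where $j_m=\mathsf J_{\alpha-m}$ for $m\le\alpha-1$ and $j_m=\mathsf J_{m-\alpha}$ otherwise. In particular, a solution which is both admissible and outgoing vanishes.

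\subsection{Interior estimates}
This subsection is in the original variables. Let $\mathscr K_\sigma={\rm span}\{e_m:0\le m<\alpha-\sigma\}$. The following Carleman type estimate is proved in Appendix \ref{app-A}.

\begin{lem}\label{lem-carl}
Let $\sigma$ be regular and let $u\in L^2$ have compact support. If $Du\in L^2$, there is $e\in\mathscr K_\sigma$ with $\|\x^{\sigma-1}(u-e)\|\lesssim\|\x^\sigma Du\|$. If $D^\dagger u\in L^2$ and $\sigma>0$, then $\|\x^{\sigma-1}u\|\lesssim\|\x^\sigma D^\dagger u\|$.
\end{lem}

\begin{lem}\label{lem-int}
Let $\sigma>0$ be regular, $u\in\dom H_0$ and $\ell\ge1$. Put
$$
\mathcal E=\|\x^\sigma H_0u\|_{r<4\ell}+\ell^{\sigma-2}\|u\|_{\ell<r<4\ell}.
$$
\begin{enumerate}
\item[(a)] $\|\x^{\sigma-1}Du\|_{r<2\ell}\lesssim\mathcal E$.
\item[(b)] For $\sigma'=\sigma\pm1$ there is $e\in\mathscr K_{\sigma'}$ with $\|\x^{\sigma'-1}(u-e)\|_{r<\ell}\lesssim\ell^{\sigma'+1-\sigma}\mathcal E$.
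\item[(c)] Suppose $|H_0u|\le R^{-2}(C_0|u|+|F|)$ for $r<R$. If $c\le c_0(\sigma,C_0)$ is fixed and $R\ge1/c$, then
$$
\|\x^\sigma u\|_{r<R}\lesssim R^\sigma\big(\|u\|_{cR<r<R}+\|F\|_{r<R}\big)+\|u\|_{r<1}.
$$
The last term can be omitted if $\sigma>\alpha-1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Lemma \ref{lem-carl} to $Du$, cut off between $2\ell$ and $3\ell$, and bound $Du$ on that annulus by \eqref{eq-ims}. For (b), apply it to $u$, cut off between $\ell$ and $2\ell$, and use (a). For (c), take $\ell=cR$ and $\sigma'=\sigma+1$ in (b). As $\mathscr K_{\sigma+1}$ is finite-dimensional,
$$
\|\x^\sigma e\|\lesssim\|e\|_{r<1}\lesssim\|u\|_{r<1}+\ell^2\mathcal E,
$$
and $e=0$ if $\sigma>\alpha-1$. The term $c^2C_0\|\x^\sigma u\|_{r<\ell}$ arising from $\ell^2\mathcal E$ is absorbed for small $c$.
\end{proof}

In rescaled variables, (a) with $\ell=R$ gives, for $0<\sigma<1$,
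\begin{equation}\label{eq-adm}
\|(r+R^{-1})^{\sigma-1}\cD u\|_{r<2}\lesssim\|u\|_{r<4}+\|\cH_0u\|_{r<4}.
\end{equation}
If the right side stays bounded, the limit in Lemma \ref{lem-comp} is therefore admissible.

\subsection{Exterior estimates}
The next result, in rescaled variables, is proved in Appendix \ref{app-B}.

\begin{prop}\label{prop-ext}
Fix $s\in(0,\frac12)$ and let $\eps$ be small. Let $|z-1|\le\frac1{10}$, $\im z\neq0$, $u\in\dom\cH$ and $F=(\cH-z)u$.
\begin{enumerate}
\item[(i)] For every $\sigma>\frac12$ we have $\|r^{-\sigma}u\|_{r>1}\lesssim\|\x^2F\|+\|u\|_{1<r<4}$.
\item[(ii)] If the right side in (i) stays bounded as $\eps\to0$ and $z\to1$ with $\im z>0$, then every limit $u_\infty$ in Lemma \ref{lem-comp} is outgoing.
\item[(iii)] Let $\im z,\im z'>0$, $|z'-1|\le\frac1{10}$ and $\tilde F=(\cH-\bar z')\tilde u$. If $\|\x^2F\|$, $\|\x^2\tilde F\|$, $\|u\|_{r<4}$ and $\|\tilde u\|_{r<4}$ are at most $1$, then
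$$
|(z-z')\ip{\tilde u}{u}|\lesssim|z-z'|^{2s}+R^{-2s}.
$$
\end{enumerate}
\end{prop}

\section{\bf Resonances arising from an eigenvalue of any multiplicity}\label{sec-exist}

\begin{thm}\label{thm-1}
Under Assumption \ref{ass} there are, for small $\eps>0$, linear maps $M_\eps$ on $\mathscr E$ such that
\begin{equation}\label{eq-main}
\sup_{t\ge0}\big\|P_\kappa e^{-itH_\eps}|_{\mathscr E}-e^{-itM_\eps}\big\|+\eps^{-1}\|M_\eps-\kappa\eps\|\to0\qquad\text{as }\eps\searrow0 .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] Every eigenvalue $x_\eps-i\gamma_\eps$ of $M_\eps$ satisfies $\gamma_\eps\gtrsim\eps^\sigma$ for each $\sigma>\alpha$.
\item[(ii)] If $\alpha\notin\Z$, the left side of \eqref{eq-main} is $O(\eps^\sigma)$ for each $\sigma<\mu$.
\item[(iii)] If $\alpha\in\Z$ and $e_{\alpha-1}\notin L^2$, it is $O(\Lambda(R)^{-\sigma})$ for each $\sigma<1$.
\end{enumerate}
\end{thm}

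In particular, each eigenvalue of $M_\eps$, together with a unit eigenvector, is a resonance in the sense of \eqref{eq-res}. The eigenvector may depend on $\eps$ if $\kappa$ is degenerate.

We prepare the proof by several lemmas. Unless stated otherwise we use rescaled variables, and $\iota$ denotes the embedding of $\mathscr E$ into the rescaled $L^2$. We fix a smooth radial $\chi$ with $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$.

\subsection{The confined operator}

\begin{lem}\label{lem-conc}
Along a sequence $\eps\to0$, let $u\in\dom\cH$ be bounded in $L^2(r<4)$. Suppose that $u\to0$ in $L^2_\loc(\dot\R^2)$ and $(\cH-1)u\to0$ in $L^2(r<4)$. Then $\|(1-P_\kappa)\chi u\|\to0$.
\end{lem}

\begin{proof}
By \eqref{eq-ims} and \eqref{eq-adm}, $\|\cD u\|_{r<2}\to0$. Put $v=\chi u$, so that $\cD v\to0$. If $v'$ and $\cD v'$ are bounded in $L^2$, then
\begin{equation}\label{eq-test}
\ip{v'}{(V_R-1)v}=\ip{\chi v'}{(\cH-1)u}-\ip{\cD(\chi v')}{\cD u}\to0 .
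\end{equation}
Return to the original variables. Along a subsequence, $v$ tends to some $v_0\in\ker D$, weakly in $L^2$ and, by the proof of Lemma \ref{lem-comp}, strongly in $L^2_\loc(\R^2)$. Hence $Vv\to Vv_0$ in $L^2$. Taking $v'\in\ker D$ in \eqref{eq-test} gives $v_0\in\mathscr E$. Taking $v'=v-v_0$ gives $\|v-v_0\|\to0$.
\end{proof}

Fix a regular $\sigma_0>\alpha$ and put $C_0=4+\|V\|_\infty/\kappa$. Choose $r_0<\min(\frac12,c_0(\sigma_0,C_0))$ so that, for every $m$, the Wronskian of $j_m$ and $\mathsf K_{\alpha-m}$ is non-zero at $r_0$. This excludes only countably many values. Let
$$
U=2\cdot\mathbf 1_{\{r>r_0\}} .
$$
By the choice of $r_0$,
\begin{equation}\label{eq-noev}
(\cH_\infty+U-1)\phi=0\ \text{ has no non-zero admissible solution in }L^2 .
\end{equation}
Let $|\lambda-1|\le\frac14$ and $(\cH+U-\lambda)\phi=F$. Lemma \ref{lem-int}(c) with $\sigma=\sigma_0$ gives, for each fixed $c>0$,
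\begin{equation}\label{eq-doub}
\|\phi\|_{c<r<1}\lesssim\|\phi\|_{r_0<r<1}+\|F\| .
\end{equation}
Next use \eqref{eq-ims} with the weight $\min(e^{br},K)$, cut off to zero for $r<\frac12$, and let $K\to\infty$. This gives the Agmon estimate
\begin{equation}\label{eq-agmon}
\|e^{br}\phi\|_{r>1}\lesssim\|\phi\|_{1/2<r<1}+\|e^{br}F\|\qquad(0\le b\le\tfrac14).
\end{equation}

Our basic small parameter is
$$
d=\|U\iota\|^2+\|(\cH_0+1)^{-1/2}(V_R-1)\iota\|^2 .
$$

\begin{lem}\label{lem-d}
We have $d\to0$. If $\alpha\notin\Z$, then $d\lesssim R^{-2\sigma}$ for each $\sigma<\mu$. If $\alpha\in\Z$ and $e_{\alpha-1}\notin L^2$, then $d\lesssim1/\Lambda(R)$.
\end{lem}

\begin{proof}
We use the original variables. For $\psi\in\mathscr E$ the function $f=(V-\kappa)\psi$ is orthogonal to $\ker H_0$. So $(R^2H_0+1)^{-1/2}f\to0$ by the spectral theorem, and $d\to0$.

For the rates, the first term of $d$ is covered by \eqref{eq-kar}. For the second we must bound $\ip fv$ when $\|v\|+R\|Dv\|\le1$. Take $0<\sigma<\mu$ in the first case and $\sigma=\frac12$ in the second. Then $\x^\sigma f\in L^2$. Lemma \ref{lem-carl} gives $e\in\mathscr K_{1-\sigma}$ with
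$$
\big\|\x^{-\sigma}\big(\chi(\cdot/R)v-e\big)\big\|\lesssim R^{-\sigma}.
$$
Hence $\ip fv=\int\bar fe+O(R^{-\sigma})$. In the first case $e\in\ker H_0$ and the integral vanishes. In the second case only the component of $e$ along $e_{\alpha-1}$ contributes. Its coefficient is $O(\Lambda^{-1/2})$, because $\|e\|_{r<R}\lesssim1$.
\end{proof}

\begin{lem}\label{lem-Phi}
For small $\eps$ there are an isometry $\Phi:\mathscr E\to L^2$ and a self-adjoint $E$ on $\mathscr E$ with $(\cH+U)\Phi=\Phi E$ and the following properties. Put
$$
Q=1-\Phi\Phi^*,\qquad\Xi=Q\iota,\qquad W=U\Phi,\qquad Y=\x^2W .
$$
Then $\iota=\Phi S+\Xi$ with $S=(1-\Xi^*\Xi)^{1/2}$, and
\begin{equation}\label{eq-Phi}
\|\Xi\|^2+\|E-1\|+\|Y\|^2\lesssim d,\qquad\|e^{r/4}\Phi\|\lesssim1 .
\end{equation}
\end{lem}

\begin{proof}
Suppose $\|u\|=1$ and $(\cH+U-1)u\to0$ along a sequence $\eps\to0$. By Lemma \ref{lem-comp}, \eqref{eq-adm} and \eqref{eq-noev}, $u\to0$ in $L^2_\loc(\dot\R^2)$. By \eqref{eq-agmon}, $\|u\|_{r>1}\to0$. Lemma \ref{lem-conc} then gives $(1-P_\kappa)u\to0$.

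Consequently there is $\eta>0$ such that, for small $\eps$, we have $\|(1-P_\kappa)u\|\le\frac12\|u\|$ on the range of $\mathcal P=\mathbf 1_{[1-\eta,1+\eta]}(\cH+U)$. So ${\rm rank}\,\mathcal P\le\dim\mathscr E$.

Put $\Xi=(1-\mathcal P)\iota$. We have $(\cH+U-1)\iota=(V_R-1+U)\iota$, and the forms of $\cH+U+C_0$ and $\cH_0+1$ are comparable. The spectral theorem yields $\|(\cH_0+1)^{1/2}\Xi\|^2\lesssim d$. Thus ${\rm rank}\,\mathcal P=\dim\mathscr E$, and we define $\Phi$ by the polar decomposition $\mathcal P\iota=\Phi S$. Since $\iota^*(V_R-1)\iota=0$,
$$
S(E-1)S=\iota^*U\iota-\Xi^*(\cH+U-1)\Xi=O(d).
$$
Finally $\|U\Phi\|\lesssim\|U\iota\|+\|\Xi\|$. Applying \eqref{eq-agmon} to the eigenfunctions of $\cH+U$ gives the remaining bounds.
\end{proof}

\subsection{The Schur complement}
For non-real $z$ let $R_Q(z)=Q(Q\cH Q-z)^{-1}Q$ and
$$
M(z)=E-\tfrac12W^*W-W^*R_Q(z)W,\qquad G(z)=(M(z)-z)^{-1}.
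$$
We have $\cH\Phi=\Phi E-W$ and $\Phi^*W=\frac12W^*W$. Block inversion therefore gives
\begin{align}
(\cH-z)^{-1}&=R_Q+(\Phi+R_QW)\,G\,(\Phi^*+W^*R_Q),\label{eq-slfg}\\
(\cH-z)R_QF&=QF-\Phi W^*R_QF,\label{eq-RQ}\\
(\cH-z)(\Phi+R_QW)&=\Phi\,(M(z)-z).\label{eq-gamow}
\end{align}
Put $T(z)=\x^{-2}R_Q(z)\x^{-2}$, so that $W^*R_QW=Y^*TY$. Put also $\Gamma(z)=-\im M(z)$, which is non-negative for $\im z>0$.

\begin{lem}\label{lem-T}
There is $\eta>0$ such that, for small $\eps$ and for $z,z'$ in the upper half-plane within distance $\eta$ of $1$,
$$
\|T(z)\|\lesssim1,\qquad\|T(z)-T(z')\|\lesssim|z-z'|^{2s}+R^{-2s}\qquad(0<s<\tfrac12).
$$
\end{lem}

\begin{proof}
If the first bound fails, there are sequences $\eps\to0$, $z\to1$ and $u=R_Q(z)F$ with $\|\x^{-2}u\|=1$ and $\|\x^2F\|\to0$. By \eqref{eq-RQ} and \eqref{eq-Phi}, $\|\x^2(\cH-z)u\|\to0$. Every limit of $u$ is an admissible outgoing solution of $(\cH_\infty-1)u_\infty=0$, hence zero. Proposition \ref{prop-ext}(i) gives $\|\x^{-2}u\|_{r>1}\to0$. Lemma \ref{lem-conc} and \eqref{eq-Phi} give $\chi u=\Phi\Phi^*\chi u+o(1)$. But $\Phi^*\chi u=-\Phi^*(1-\chi)u\to0$, a contradiction.

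The second bound follows from the first, from Proposition \ref{prop-ext}(iii), and from
\[
\ip{\tilde F}{(R_Q(z)-R_Q(z'))F}=(z-z')\ip{R_Q(\bar z')\tilde F}{R_Q(z)F}.\qedhere
\]
\end{proof}

The next lemma replaces the non-vanishing conditions of \cite{bk}.

\begin{lem}\label{lem-prof}
Along a sequence $\eps\to0$, let $z,\lambda\to1$ with $\im z>0$. Let $f\in\mathscr E$ satisfy $\|Yf\|=1$ and $(E-\lambda)f\to0$. Then along a subsequence, in the sense of Lemma \ref{lem-comp},
$$
\Phi f+R_Q(z)Wf\to\sum_{m\in\Z}c_m\Ha_{\alpha-m}(r)e^{im\theta},\qquad\text{and}\qquad\ip f{\Gamma(z)f}\to4\sum_m|c_m|^2>0 .
$$
\end{lem}

\begin{proof}
The function $\phi=\Phi f$ satisfies $(\cH+U-\lambda)\phi=\Phi(E-\lambda)f$, and the right side tends to zero even with the weight $e^{r/4}$. By \eqref{eq-doub}, \eqref{eq-agmon} and Lemma \ref{lem-comp}, $\phi$ converges to a solution of $(\cH_\infty+U-1)\phi_\infty=0$ on $\dot\R^2$, and $Yf\to\x^2U\phi_\infty$ in $L^2$. Hence $\phi_\infty\ne0$, and for $r>r_0$ its modes are multiples of $\mathsf K_{\alpha-m}$.

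By Lemma \ref{lem-T} and \eqref{eq-RQ}, $R_Q(z)Wf$ converges to an admissible outgoing solution of $(\cH_\infty-1)v=U\phi_\infty$. So $\phi_\infty+v$ is an outgoing solution of the homogeneous equation, and it has the stated form.

Near $r=0$ the mode $v_m$ is a multiple of the real function $j_m$. Green's formula in each mode therefore gives
$$
\lim\ip f{\Gamma(z)f}=\im\ip{U\phi_\infty}{v}=\sum_m\lim_{r\to\infty}2\pi r\im(\bar v_mv_m')=4\sum_m|c_m|^2 .
$$
If all $c_m$ vanished, $\phi_\infty=-v$ would be admissible, contrary to \eqref{eq-noev}.
\end{proof}

Arguing by contradiction, and decreasing $\eta$ if necessary, we deduce that for small $\eps$
\begin{equation}\label{eq-coer}
\|Yf\|^2\lesssim\ip f{\Gamma(z)f}+\|(E-\lambda)f\|^2\qquad(|z-1|,|\lambda-1|\le\eta,\ \im z>0).
\end{equation}
Here $E$ may be replaced by $M(z)$ or $M(z)^*$. Indeed, their difference from $E$, applied to $f$, is $O(\|Y\|\,\|Yf\|)$ and can be absorbed.

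\subsection{Survival probability}
Let $x_0$ be an eigenvalue of $E$, and define
\begin{equation}\label{eq-M}
g=\|E-x_0\|+\|Y\|^2,\qquad z_0=x_0+ig,\qquad M=M(z_0),\qquad M_\eps=\kappa\eps M .
\end{equation}
By Lemma \ref{lem-int}(c), an eigenfunction of $\cH+U$ with eigenvalue near $1$ cannot vanish on $\{r>r_0\}$. So $0<g\lesssim d$. Also $\|M(z)-x_0\|\lesssim g$ for $|z-1|\le\eta$, and $\|M-1\|\lesssim d$.

\begin{lem}\label{lem-cross}
For non-real $z$ with $|z-1|\le\eta$ we have $\|\Xi^*R_Q(z)Wf\|\lesssim d^{1/2}\|Yf\|$.
\end{lem}

\begin{proof}
Let $v=R_Q(z)Wf$. By Lemma \ref{lem-T}, \eqref{eq-RQ}, \eqref{eq-ims} and Proposition \ref{prop-ext}(i),
$$
\|\x^{-1}v\|+\|(\cH_0-z)v\|+\|\cD v\|_{r<2}\lesssim\|Yf\| .
$$
For a unit vector $\psi\in\mathscr E$ write $\Xi\psi=[\chi\Xi\psi-(1-\chi)\Phi S\psi]+(1-\chi)\iota\psi$. The bracket is $O(d^{1/2})$ in $\x^{-2}L^2$. The last term $\psi'=(1-\chi)\iota\psi$ satisfies $\|\psi'\|+\|\cD\psi'\|\lesssim d^{1/2}$, and $\cD\psi'$ is supported in $\{r\le2\}$. It remains to use $z\ip{\psi'}v=\ip{\cD\psi'}{\cD v}-\ip{\psi'}{(\cH_0-z)v}$.
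\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-1}]
Let $z=x+iy$ with $0<y<g$, and put $I=[1-\frac\eta2,1+\frac\eta2]$. Let $G_0=(M-z)^{-1}$ and
$$
\mathcal A(x)=\pi^{-1}\im\iota^*(\cH-z)^{-1}\iota,\qquad\mathcal A_0(x)=\pi^{-1}\im G_0 .
$$
These matrices are non-negative, and each has integral $1$ over $\R$. For $t\ge0$ their Fourier transforms are $e^{-ty}\iota^*e^{-it\cH}\iota$ and $e^{-ty}e^{-itM}$. We claim that, uniformly in $y$,
\begin{equation}\label{eq-L1}
\int_\R\|\mathcal A-\mathcal A_0\|\,dx\lesssim d+g^{2s}+R^{-2s}.
\end{equation}
Letting $y\to0$ and using Lemma \ref{lem-d}, this proves \eqref{eq-main}, (ii) and (iii).

We have $\im G=G^*(y+\Gamma)G=G(y+\Gamma)G^*$, and $G=\Phi^*(\cH-z)^{-1}\Phi$ gives $\int\im G\,dx=\pi$. The same relations hold for $G_0$, with $\Gamma(z_0)$ in place of $\Gamma$. Applying \eqref{eq-coer} on the ranges of $G$, $G^*$ and $G_0$ we get
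\begin{equation}\label{eq-smooth}
\int_I\big(\|YG\|^2+\|YG^*\|^2+\|YG_0\|^2\big)\,dx\lesssim1 .
\end{equation}
For $x\in I$ with $|x-x_0|\ge Cg$ and $C$ large, we also have $\|G\|+\|G_0\|\lesssim|x-x_0|^{-1}$. Now
$$
G-G_0=G\,Y^*\big(T(z)-T(z_0)\big)Y\,G_0 .
$$
Use Lemma \ref{lem-T}, together with \eqref{eq-smooth} where $|x-x_0|\le Cg$ and the pointwise bound elsewhere. This gives
$$
\int_I\|G-G_0\|\,dx\lesssim g^{2s}+R^{-2s}+\int_{Cg}^1\frac{g\,(\xi^{2s}+R^{-2s})}{\xi^2}\,d\xi\lesssim g^{2s}+R^{-2s}.
$$
The same splitting gives $\int_I(\|YG\|+\|YG^*\|)\,dx\lesssim g^{1/2}|\log g|$.

By \eqref{eq-slfg},
$$
\iota^*(\cH-z)^{-1}\iota=\Xi^*R_Q\Xi+(S+\Xi^*R_QW)\,G\,(S+W^*R_Q\Xi).
$$
The imaginary parts of $\Xi^*R_Q\Xi$ and of $SGS-G$ are $O(d)$ in $L^1(\R)$. By Lemma \ref{lem-cross}, the terms containing $W$ have $L^1(I)$ norm $O(d^{1/2}g^{1/2}|\log g|)=O(d+g^{2s})$. So the integral over $I$ in \eqref{eq-L1} obeys the claimed bound. The mass of $\mathcal A_0$ outside $I$ is $O(g)$. Since $\mathcal A$ and $\mathcal A_0$ are non-negative with equal total mass, \eqref{eq-L1} follows.

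To prove (i), let $Mf=\lambda f$ with $\|f\|=1$. By \eqref{eq-coer}, $\|Yf\|^2\lesssim-\im\lambda$. The function $\phi=\Phi f$ satisfies $\|(\cH+U-\lambda)\phi\|=\|(E-M)f\|\lesssim\|Yf\|$. For regular $\sigma>\alpha-1$, \eqref{eq-doub} and Lemma \ref{lem-int}(c) give
$$
1\lesssim\|\phi\|_{r<1}\lesssim R^\sigma\|Yf\| .
$$
Hence $-\kappa\eps\im\lambda\gtrsim\eps^{1+\sigma}$.
\end{proof}

\subsection{Anomalous magnetic moments}
The choice $V=B$ describes a particle with magnetic moment $2-2\eps$. It was treated in \cite{bk} for $1<\alpha\le2$.

\begin{cor}
Let $B\in L^1(\R^2)$ satisfy $|B|\lesssim\x^{-\rho}$ with $\rho>1$, and let $\alpha>1$ and $V=B$. Then Theorem \ref{thm-1} applies to every eigenvalue of $P_0BP_0$ on $\ker H_0$.
\end{cor}

\begin{proof}
For $0\ne\psi\in\ker H_0$ we have $\ip\psi{B\psi}=\|(i\nabla+A)\psi\|^2\ge\|\nabla|\psi|\|^2>0$.
\end{proof}

\section{\bf Widths of resonances arising from a simple eigenvalue}\label{sec-simple}

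Let $\kappa$ be simple, with normalized eigenfunction $\psi=\sum a_me_m$, where $a_m=0$ if $e_m\notin L^2$. Write $M_\eps=x_\eps-i\gamma_\eps$. Put
$$
q=\lceil\alpha\rceil-1,\qquad n=\lfloor\alpha\rfloor,\qquad\alpha_-=\alpha-q,\qquad\alpha_+=n+1-\alpha .
$$
For non-integer flux $q=n$ and $\min(\alpha_-,\alpha_+)=\mu$. For integer flux $n=q+1$ and $\alpha_\pm=1$. Define
\begin{equation}\label{eq-w}
w(R)=\int_{r<R}\bar e_n\,(V-\kappa)\psi\,dx,\qquad\text{and, if }\alpha\in\Z,\qquad w_0=\int_{\R^2}\bar e_q\,(V-\kappa)\psi\,dx .
\end{equation}
The last integral converges absolutely, and it vanishes if $e_q\in L^2$. Below, $L$, $\Lambda$ and $w$ are evaluated at $R=(\kappa\eps)^{-1/2}$, and $\Gamma$ is Euler's function.

\begin{thm}\label{thm-2}
Let Assumption \ref{ass} hold and let $\kappa$ be simple.
\begin{enumerate}
\item[(i)] Suppose that $\alpha\notin\Z$, or that $\alpha\in\Z$ and $a_q=w_0=0$. Then for every $0<\delta<\min(\alpha_-,\alpha_+)$,
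$$
\gamma_\eps=(1+o(1))(\gamma^-+\gamma^+)+o(\eps^{2+\delta}),
$$
where
$$
\gamma^-=\frac{\pi^2|a_{q-1}|^2L^2}{4^{\alpha_-}\Gamma(1+\alpha_-)^2}\,(\kappa\eps)^{1+\alpha_-},\qquad
\gamma^+=\frac{|w|^2}{4^{\alpha_+}\Gamma(\alpha_+)^2\kappa^2L^2}\,(\kappa\eps)^{1+\alpha_+}.
$$
\item[(ii)] Suppose that $\alpha\in\Z$ and $(a_q,w_0)\ne(0,0)$. Then
$$
\gamma_\eps=(1+o(1))\,\pi^2\kappa\eps L^2\cdot\begin{cases}|a_q|^2&\text{if }e_q\in L^2,\\[2pt] |w_0|^2/(\kappa\Lambda)^2&\text{if }e_q\notin L^2.\end{cases}
$$
\end{enumerate}
\end{thm}

\begin{rem}
The remainder $o(\eps^{2+\delta})$ is negligible if $a_{q-1}\ne0$ or $\liminf|w|>0$. If $\alpha\in\Z$ and $L\to1$, then $\Lambda=(\pi+o(1))|\log\eps|$, and (ii) gives the width $|w_0|^2\eps/(\kappa\log^2\eps)$ found in \cite{bk}. If $\alpha\in\Z$ and $L\asymp1$, then $g\asymp\gamma_\eps/\eps\lesssim|\log\eps|^{-2}$ by \eqref{eq-coer}. So \eqref{eq-L1} also recovers the error bound $O(|\log\eps|^{-1})$ of that paper.
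\end{rem}

\begin{proof}[\bf Proof of Theorem \ref{thm-2}]
We work in the original variables and pass to subsequences freely. Fix $\delta$ as in (i) and put
$$
\tau=R\,\gamma_\eps^{1/2}+R^{-1-\delta}.
$$
By \eqref{eq-coer}, $R^2\gamma_\eps\asymp\|Y\|^2$. Let $u$ be the function $(\Phi+R_Q(z_0)W)\psi$, scaled back, and let $\hat\lambda=M_\eps/\eps$. Then $\hat\lambda\to\kappa$ and $\|u-\psi\|_{r<4R}\to0$. Equation \eqref{eq-gamow} can be written as $(\cH-M)(\Phi+R_QW)=(z_0-M)R_QW$. Hence
\begin{equation}\label{eq-u}
H_0u=\eps(\hat\lambda-V)u+\eps F,\qquad\|F\|_{r<4R}=o(\tau).
\end{equation}
By Lemma \ref{lem-prof},
\begin{equation}\label{eq-c}
\tau^{-1}Ru(Rx)\to\sum_mc_m\Ha_{\alpha-m}(r)e^{im\theta},\qquad\tau^{-2}R^2\gamma_\eps\to4\sum_m|c_m|^2 .
\end{equation}
We determine the $c_m$ using $\varrho^\nu|\Ha_{\pm\nu}(\varrho)|\to2^\nu\Gamma(\nu)/\pi$ as $\varrho\to0$, valid for $\nu>0$.

\emph{Step 1: the modes which can occur.} Lemma \ref{lem-int}(c) gives $\|\x^{1+\delta}u\|_{r<4R}\lesssim R^{1+\delta}\tau$. Part (b), with $\sigma=1+\delta$ and $\ell=R$, then yields
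$$
u=\sum_{m=0}^qA_me_m+v,\qquad\|\x^{\delta-1}v\|_{r<R}\lesssim R^{\delta-1}\tau .
$$
In particular $\|v\|_{r<R}\lesssim\tau$ and $A_m\to a_m$. Restricting to $R/2<r<R$ shows that $A_mN_m/\tau$ is bounded. Let $\hat A_m$ be its limit.

The rescaled limit $v_\infty$ of $v/\tau$ satisfies $r^{\delta-1}v_\infty\in L^2(r<1)$. So none of its modes has a leading singularity $r^{-\nu}$ with $\nu>\delta$. Therefore $c_m=0$ for $m<0$ and for $m>\alpha$, and
\begin{equation}\label{eq-Ac}
\pi|\hat A_m|=2^{\alpha-m}\Gamma(\alpha-m)\,|c_m|\qquad(0\le m\le q).
\end{equation}
For $m\le q-2$ we have $N_m=o(R^{-1-\delta})$, hence $c_m=0$. Only $c_{q-1}$, $c_q$ and $c_n$ remain.

\emph{Step 2: moments.} Since $\bar e_mD^\dagger=-2\partial\,\bar\zeta^me^h$, for $0<\varrho\le1$ we have
\begin{equation}\label{eq-stokes}
\int_{r<\varrho R}\bar e_mH_0u\,dx=-\int_{r=\varrho R}e^{-i\theta}\,\bar e_m\,Du\,ds .
\end{equation}
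The operator $\cD_\infty$ maps $\Ha_{\alpha-m}e^{im\theta}$ to $\Ha_{\alpha-m-1}e^{i(m+1)\theta}$. So \eqref{eq-u}, \eqref{eq-kar} and the convergence on circles give
\begin{equation}\label{eq-mom}
\frac1{\kappa\tau N_n}\int_{r<\varrho R}\bar e_n(\hat\lambda-V)u\,dx\to-2\pi c_n\,\varrho^{\alpha_+}\Ha_{-\alpha_+}(\varrho).
\end{equation}

\emph{Step 3: a finite-dimensional problem.} Let $\Pi$ be the orthogonal projection in $L^2(r<R)$ onto $X={\rm span}\{e_m:m<n\}$. Norms in this step and the next are over $\{r<R\}$ unless indicated.

Step 1 gives $\|u-\Pi u\|\lesssim\tau$; for $\alpha\notin\Z$ note that $\|A_qe_q\|\asymp|A_q|N_q\lesssim\tau$. The $e_m$ are asymptotically orthogonal on $R/2<r<R$. So \eqref{eq-stokes} with $\varrho=1$ gives $\|\Pi H_0u\|\lesssim\tau R^{-2}$, and thus $\|\Pi(\hat\lambda-V)\Pi u\|\lesssim\tau$.

If $X=\ker H_0$, then $\Pi V\Pi$ converges, in suitable orthonormal bases, to $P_0VP_0$. Otherwise $\alpha\in\Z$ and $\Lambda\to\infty$. The additional basis vector is then $e_q/\sqrt\Lambda+o(1)$, which $V$ maps to $o(1)$, so the limit is $P_0VP_0\oplus0$. In both cases $\Pi V\Pi$ has a simple, uniformly isolated eigenvalue $\kappa_R\to\kappa$. It has a unit eigenvector $\psi_R=\sum a_m(R)e_m$ with $\|\psi_R-\psi\|\to0$. We conclude that
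\begin{equation}\label{eq-fd}
\|u-\beta\psi_R\|+|\hat\lambda-\kappa_R|\lesssim\tau\qquad\text{for some }\beta\to1 .
\end{equation}
For integer flux we also note that the coefficient of $e_q$ in any $e\in X$ is $O(\|e\|/\sqrt\Lambda)$.

\emph{Step 4: proof of (i).} Let $m_0\le q-1$ be the largest index with $a_{m_0}\ne0$. Step 1 gives $N_{m_0}\lesssim\tau$, so $\|\psi\|_{r>R}\lesssim\tau$. For $m<n$ we have $\int_{\R^2}\bar e_m(V-\kappa)\psi=0$, and hence $\|\Pi(V-\kappa)\psi\|\lesssim\tau$. When $m=q$ and $e_q\notin L^2$, we use here that $\int_{r>R}|e_q\psi|\lesssim L\tau\lesssim\sqrt\Lambda\,\tau$. Therefore \eqref{eq-fd} holds with $\psi,\kappa$ in place of $\psi_R,\kappa_R$.

It follows that $A_{q-1}=\beta a_{q-1}+O(\tau)$. Since $N_{q-1}=R^{-\alpha_-}L\to0$, equation \eqref{eq-Ac} gives
$$
4|c_{q-1}|^2=\lim\tau^{-2}R^2\gamma^- .
$$
For integer flux, $|A_q|\lesssim\tau/\sqrt\Lambda$ and $N_q=L$, so $c_q=0$ by \eqref{eq-Lambda}.

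In \eqref{eq-mom} we now replace $(\hat\lambda-V)u$ by $\beta(\kappa-V)\psi$. By \eqref{eq-kar} this changes the limit by $O(\varrho^{\alpha_+})$. Extending the integral to $\{r<R\}$ does not change the limit. Indeed, on $\varrho R<r<R$ we have $V\to0$, and the rescaled $\psi/\tau$ converges to a function of angular momentum $m_0\ne n$. Letting $\varrho\to0$ we find
$$
\lim\frac{|w|}{\kappa\tau N_n}=2^{1+\alpha_+}\Gamma(\alpha_+)|c_n|,\qquad\text{that is,}\qquad4|c_n|^2=\lim\tau^{-2}R^2\gamma^+ .
$$
By \eqref{eq-c}, $\gamma_\eps-\gamma^--\gamma^+=o(\tau^2R^{-2})=o(\gamma_\eps+\eps^{2+\delta})$. This is (i).

\emph{Step 5: proof of (ii).} If $e_q\in L^2$, then $a_q(R)\to a_q$. Otherwise, testing the equation for $\psi_R$ with $e_q$ gives
$$
a_q(R)\,\big(\kappa_R\Lambda+O(1)\big)=w_0+o(1).
$$
By \eqref{eq-fd}, $A_q=\beta a_q(R)+O(\tau/\sqrt\Lambda)$, so $\hat A_q=\lim a_q(R)L/\tau$. As this limit is finite, $\tau\ge R^{-o(1)}$. Hence $c_{q-1}=0$ and $4\sum|c_m|^2=1$. Next, $N_n=RL$, and Step 1 gives
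$$
\int_{r<\varrho R}|e_nu|\,dx\lesssim|A_q|\,\varrho RL^2+R^{o(1)}+\tau\varrho RL .
$$
So the limit in \eqref{eq-mom} is $O(\varrho)$, and $c_n=0$. Finally $1=4|c_q|^2=\pi^2|\hat A_q|^2$ by \eqref{eq-Ac}, which is (ii).
\end{proof}

\subsection{Optimality}
If two numbers both satisfy \eqref{eq-res}, their difference is $o(\gamma_\eps)$; see \cite[Prop.~1.1]{jn3}. So the following bound applies to every possible choice of the resonance position.

\begin{prop}\label{prop-opt}
Let $\lambda_\eps=x_\eps-i\gamma_\eps$ with $\gamma_\eps>0$ and $|\lambda_\eps|\lesssim\eps$. Then for every unit vector $\psi$ the quantity in \eqref{eq-res} satisfies $\delta_\eps\gtrsim\gamma_\eps/\eps$.
\end{prop}

\begin{proof}
Let $\nu$ be the spectral measure of $\psi$ minus the Lorentzian $\pi^{-1}\gamma_\eps\,dy/|y-\lambda_\eps|^2$. Its Fourier transform is bounded by $\delta_\eps$ on $\R$. Fix a non-zero function $0\le\phi\in C_c^\infty(-\infty,-\|V\|_\infty)$. Then $|\int\phi(y/\eps)\,d\nu|\lesssim\|\hat\phi\|_1\delta_\eps$. Since $H_\eps\ge-\eps\|V\|_\infty$, only the Lorentzian contributes to this integral, and its contribution is $\gtrsim\gamma_\eps/\eps$.
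\end{proof}

Let $\alpha\notin\Z$. Suppose that either $\alpha_-\le\frac12$ and $a_{q-1}\ne0$, or $\alpha_->\frac12$ and $w(\infty)\ne0$; in the latter case the integral defining $w$ converges absolutely. Theorems \ref{thm-1} and \ref{thm-2} and Proposition \ref{prop-opt} then give
$$
\gamma_\eps=\eps^{1+\mu+o(1)},\qquad\delta_\eps=\eps^{\mu+o(1)} .
$$

\subsection{Examples}
The products $\bar e_me_{m'}$ are linearly independent. So the Hermitian matrix $\ip{e_m}{Ve_{m'}}$, $m,m'\le n$, can be prescribed at will by a bounded, compactly supported $V$.

\emph{Failure of the power law.} Let $\alpha\notin\Z$. Let $B$ be smooth and radial, with $B=b\,(r\log r)^{-2}$ for large $r$. Then $L\asymp(\log R)^b$, and $w=\ip{e_n}{V\psi}$ for large $R$. Choose $V$ so that $\kappa$ is simple and $a_{q-1}w\ne0$. Then
$$
\gamma_\eps\asymp\eps^{1+\alpha_-}|\log\eps|^{2b}+\eps^{1+\alpha_+}|\log\eps|^{-2b}.
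$$
For a suitable sign of $b$, Proposition \ref{prop-opt} gives $\delta_\eps\gtrsim\eps^\mu|\log\eps|^{2|b|}$.

\emph{No rate for integer flux.} Let $\alpha\in\Z$. We prescribe a radial field by giving $\log L$ as a function of $\log r$. Take a zigzag with rounded corners, with slopes $\pm2^{-i}$ around its $i$-th peak $L(R_i)=2^{-i}$. Then $B\in L^1$ and $e_q\in L^2$, however sparse the radii $R_i$ are. Choose $V$ so that $\kappa=1$ is simple and $a_q\ne0$. At $\eps=R_i^{-2}$ we get $\delta_\eps\gtrsim4^{-i}$. So the convergence in \eqref{eq-res} can be arbitrarily slow.

\emph{The smallest width.} Let $\alpha>1$, let $B$ and $V$ be radial, and let $\kappa$ be simple with $\psi=a_0e_0$. The limit in Lemma \ref{lem-prof} is then $c_0\Ha_\alpha$ with $c_0\ne0$. Suppose that $\|Y\|\ge R^{-\sigma}$ along a sequence, for a regular $\sigma\in(0,\alpha-1)$. Lemma \ref{lem-int}(c), applied to \eqref{eq-gamow}, would give $r^\sigma\Ha_\alpha\in L^2(r<1)$, which is false. Thus $\gamma_\eps=\eps^{\alpha+o(1)}$, and the exponent in Theorem \ref{thm-1}(i) is sharp.

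\appendix

\section{\bf Proof of Lemma \ref{lem-carl}}\label{app-A}

Let $l$ be the integer for which $\beta=l+\sigma-\alpha$ lies in $(0,1)$, and let $f=e^{-h}u$. Define
$$
K(\zeta,\xi)=\frac1{\pi(\zeta-\xi)}\Big(\frac\zeta\xi\Big)^l
$$
in the region $|\xi|\ge1$ if $l\ge0$, and in the region $|\zeta|\ge1$ if $l<0$. Elsewhere let $K=1/\pi(\zeta-\xi)$.

We apply the Cauchy--Pompeiu formula to $f$, and for $l<0$ also to $\zeta^{-l}f$. It shows that $f-\int K(\cdot,\xi)\bar\partial f(\xi)\,d\xi$ is a polynomial of degree less than $l$, and zero if $l\le0$. Its product with $e^h$ is the required $e\in\mathscr K_\sigma$.

Since $\bar\partial f=\frac12e^{-h}Du$, it remains to show that the kernel
$$
\frac{\langle\zeta\rangle^{l+\sigma-1}e^{h(\zeta)}\,\langle\xi\rangle^{-l-\sigma}e^{-h(\xi)}}{|\zeta-\xi|}
$$
is bounded on $L^2$. Consider its block from the dyadic shell $\langle\xi\rangle\asymp r'$ to the shell $\langle\zeta\rangle\asymp r$. By Lemma \ref{lem-h}, its norm is at most
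$$
C\,\frac{L(r)}{L(r')}\,\min\big\{(r/r')^\beta,\ (r'/r)^{1-\beta}\big\}.
$$
For distant shells this is the Hilbert--Schmidt bound. For neighbouring shells, rescale and use H\"older's inequality together with the local bound $L^{8/5}\to L^{8/3}$ for convolution with $|\zeta|^{-1}$. By \eqref{eq-potter} and Schur's test the blocks sum to a bounded operator.

The statement for $D^\dagger$ follows by complex conjugation, with $-h$ and $-\alpha$ in place of $h$ and $\alpha$. In that case $l\le0$. \qed

\section{\bf Proof of Proposition \ref{prop-ext}}\label{app-B}

Write $z=k^2$ with $k=k_1+ik_2$ and $|k-1|\le\frac1{10}$. We take $k_2>0$. For $k_2<0$ one conjugates the radial equations, so that $p+iq$ replaces $p-iq$ below.

For $j\in\R$, $J=1+|j|$ and $r\ge1$ put
$$
\Omega_-=\min(J,r,R)^s,\qquad\Omega_+=\frac{\min(r,R)^{2s}}{\Omega_-},\qquad\varpi=\Big(\frac{|j+kr|+r^{1/3}}{|j-kr|+r^{1/3}}\Big)^{1/4}.
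$$
For $y=(p,q)\in\mathbb C^2$ define
$$
|y|_{j,r}=\Omega_-\big(\varpi|p|+\varpi^{-1}|q|\big)+\Omega_+\min(\varpi,\varpi^{-1})\,|p-iq| .
$$
The factor $\varpi$ accounts for the turning point. The last term measures the incoming part of a wave.

\subsection{A radial estimate}
The proof of the next lemma is a Liouville--Green diagonalization, cf.~\cite{olver}.

\begin{lem}\label{lem-ode}
There are $C,\mathfrak b>0$, depending only on $s$, with the following property. Let $a$ be real and absolutely continuous on $[1,\infty)$, with $a(\infty)=0$ and $\int|a'|\le\mathfrak b$. Put $b=(j+a)/r$. If $y=(p,q)$ is absolutely continuous, has compact support in $(1,\infty)$, and
\begin{equation}\label{eq-ode}
p'=(b-k)q+f_1,\qquad q'=(b+k)p+f_2,
\end{equation}
then $\sup_r|y|_{j,r}\le C\int|f|_{j,r}\,dr$.
\end{lem}

\begin{proof}
By the symmetry $(p,q,b)\mapsto(q,-p,-b)$ we may assume $j\ge0$. We drop the subscripts on the norm and put $\mathsf X=\sup|y|$ and $\mathsf S=\int|f|$. Let
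$$
\Delta=|j-k_1r|+k_2j\asymp|j-kr|,\qquad\Sigma=J+r,\qquad\Theta=\Omega_+/\Omega_- .
$$
Then $\Delta\lesssim\Sigma\lesssim J+\Delta$ and $1\le\Theta\le\Sigma/J$. Let $Z=\{r\ge1:\Delta\le KJ^{1/3}\}$, which is a compact interval or empty. We first choose $K$ large, and then $\mathfrak b$ small. Dependence of constants on $K$ is indicated.

\emph{Outside $Z$.} Let $\lambda=(b^2-k^2)^{1/2}$ with $\re\lambda>0$, and $\omega^2=(b+k)/\lambda$. Then $|\lambda|^2\asymp\Delta\Sigma/r^2$, $|\omega|\asymp\varpi$ and $\phi:=\arg\omega^2\in(0,\pi)$. The variables $\xi_\pm=\omega p\pm\omega^{-1}q$ satisfy, up to the source,
$$
\xi_\pm'=\pm\lambda\xi_\pm+c\,\xi_\mp,\qquad c=\frac{\omega'}{\omega}=c_0-\frac{ka'}{2r\lambda^2},\qquad c_0=\frac{kb}{2r\lambda^2}.
$$
Put $\beta=c_0/2\lambda$ and $\xi_\pm=\eta_\pm\mp\beta\eta_\mp$. This removes $c_0$ and gives, again up to the source,
$$
\eta_\pm'=\pm\lambda\eta_\pm+(N\eta)_\pm,\qquad\|N\|\lesssim|\beta'|+|\beta c|+|c-c_0| .
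$$
Let $\bar\beta=Jr(\Delta\Sigma)^{-3/2}$. Using $|b|\lesssim J/r$ and $b'=(a'-b)/r$ we find
$$
|\beta|\lesssim\bar\beta,\qquad|\beta'|+|\beta c|\lesssim\bar\beta\,(r^{-1}+\Delta^{-1}+|a'|),\qquad\Theta|c-c_0|\lesssim|a'| .
$$
Therefore
$$
\Theta|\beta|\lesssim\Sigma^{1/2}\Delta^{-3/2}\lesssim K^{-1},\qquad\Theta\|N\|\lesssim\Sigma^{1/2}\Delta^{-5/2}+|a'|,\qquad\int_{[1,\infty)\setminus Z}\Theta\|N\|\,dr\lesssim K^{-1}+\mathfrak b .
$$
For $r\le4J$ we have $\Theta\asymp1$, and for $r\ge4J$ we have $\omega^{-2}=-i+O(J/r)$. Hence
$$
|y|\asymp\Omega_-|\xi_-|+\Omega_+|\xi_+|\asymp\Omega_-|\eta_-|+\Omega_+|\eta_+| .
$$

Integrate $\eta_+$ from the right and $\eta_-$ from the left. The weight $\Omega_+$ is non-decreasing. The growth of $\Omega_-$ is compensated by $\re\lambda\ge1/r$ for $r\le J/8$, and beyond that point $\Omega_-$ grows only by a bounded factor. On each component $(r_1,r_2)$ of the complement of $Z$ we obtain
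\begin{equation}\label{eq-dich}
\sup_{(r_1,r_2)}|y|\lesssim\mathsf S+\Omega_-|\eta_-|(r_1)+\Omega_+|\eta_+|(r_2).
\end{equation}
This finishes the proof if $Z$ is empty.

Otherwise let $r_+=\max Z$. Fix $J_0(K)$ so large that $Z\subset(J/2,2J)$ for $J>J_0$. If $J\le J_0$, Gronwall's inequality gives $|y|\lesssim_K\mathsf S$ on $[1,r_+]$, and \eqref{eq-dich} finishes the proof. So let $J>J_0$.

\emph{Crossing $Z$.} The interval $Z$ has length $\lesssim_KJ^{1/3}$. On it $\varpi\asymp_KJ^{1/6}$, and the system for $(J^{1/6}p,J^{-1/6}q)$ has coefficients $O_K(J^{-1/3})$. Gronwall's inequality and \eqref{eq-dich} give
\begin{equation}\label{eq-X}
\mathsf X\lesssim_K\mathsf S+|y(r_+)| .
\end{equation}
The flux $\mathcal J=\im(\bar pq)$ satisfies
$$
4\mathcal J=\sin\phi\,(|\xi_+|^2-|\xi_-|^2)+2\cos\phi\,\im(\bar\xi_-\xi_+),\qquad\mathcal J'\ge-|f_1q|-|pf_2|,
$$
where the inequality uses $k_2>0$.

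At $r_+$ we have $k_1r_+\ge j$, so $\sin\phi\gtrsim1$. Integration from infinity gives $\Omega_+|\xi_+|\lesssim\mathsf S+(K^{-1}+\mathfrak b)|y|$ at that point. For large $K$ it follows that
$$
|y(r_+)|^2\lesssim\mathsf S^2+\Omega_-^2\max(-\mathcal J(r_+),0).
$$
On $[1,J/8]$, both $|\beta|$ and $\int\Theta\|N\|$ are $O(J^{-1}+\mathfrak b)$. So at $r=J/8$ we have $\Omega_-|\xi_-|\lesssim\mathsf S+(J^{-1}+\mathfrak b)\mathsf X$, and also $-\mathcal J\lesssim|\xi_-|(|\xi_-|+|\xi_+|)$. Integrate $\mathcal J'$ over $[J/8,r_+]$, where $\Omega_-$ is comparable to a constant. This yields
$$
|y(r_+)|^2\lesssim\mathsf S^2+\mathsf S\mathsf X+(J^{-1}+\mathfrak b)\mathsf X^2 .
$$
For $J_0$ large and $\mathfrak b$ small, \eqref{eq-X} gives $\mathsf X\lesssim\mathsf S$.
\end{proof}

\subsection{The angular gauge}
In this subsection $h$, $B$ and $\alpha(r)$ refer to the rescaled field $B_R$. Define $\varphi$ and $\mathsf A$, both of zero mean on each circle, by
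$$
\partial_\theta\varphi=-r\partial_rh-\alpha(r),\qquad\partial_\theta\mathsf A=rB-\alpha'(r).
$$
Since $-\Delta h=B$, we have $\partial_r\varphi=\mathsf A+r^{-1}\partial_\theta h$. By Lemma \ref{lem-h}, $\varphi\to0$ in $L^1_\loc(\dot\R^2)$ as $R\to\infty$. Moreover
\begin{equation}\label{eq-BV}
\int_1^\infty\big(|\alpha'(r)|+\|\partial_\theta\mathsf A(r,\cdot)\|_{L^1}\big)\,dr\lesssim\int_{r>1}|B|\,dx=o(1).
\end{equation}
A direct computation gives
$$
e^{-i\varphi}\cD e^{i\varphi}=e^{i\theta}\Big(\partial_r+i\mathsf A+\frac{i\partial_\theta+\alpha(r)}r\Big),\qquad
e^{-i\varphi}\cD^\dagger e^{i\varphi}=-e^{-i\theta}\Big(\partial_r+i\mathsf A-\frac{i\partial_\theta+\alpha(r)}r\Big).
$$
These identities may be applied to $u$ and $\cD u$. Both functions lie in $W^{1,p}_\loc$ for all $p<2$, hence locally in $L^\infty_rL^2_\theta$. So their products with $\nabla\varphi$ are locally integrable, which justifies the product rule.

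Write
$$
e^{-i\varphi}u=r^{-1/2}y_1,\qquad e^{-i\varphi}\cD u=ke^{i\theta}r^{-1/2}y_2,\qquad y=(p,q)=(y_1+y_2,\,y_1-y_2).
$$
The $m$-th Fourier coefficient $y^{(m)}$ of $y$ solves \eqref{eq-ode} with $j=m+\frac12-\alpha$ and $a=\alpha-\alpha(r)$. The source is the $m$-th coefficient of
\begin{equation}\label{eq-source}
f=-i\mathsf Ay+k^{-1}\big(r^{1/2}e^{-i\varphi}F-V_Ry_1\big)\,(-1,1).
\end{equation}
Put $\|y\|_r^2=\sum_m|y^{(m)}(r)|^2_{j,r}$.

\begin{lem}\label{lem-A2}
Uniformly in $r$, $R$ and $k$, we have $\|\mathsf Ay\|_r\lesssim\|\partial_\theta\mathsf A(r,\cdot)\|_{L^1}\|y\|_r$.
\end{lem}

\begin{proof}
The function $\mathsf A(r,\cdot)$ is the convolution of $\partial_\theta\mathsf A$ with the sawtooth function. On Fourier coefficients, multiplication by a translated sawtooth is a modulated discrete Hilbert transform. By \cite[Thm.~10]{hmw}, that transform is bounded on $\ell^2(\Z,\mathsf w)$, with a bound depending only on the $A_2$ constant
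$$
\sup_I\,|I|^{-2}\sum_I\mathsf w\,\sum_I\mathsf w^{-1},
$$
where $I$ runs over the finite intervals of $\Z$. Since $\mathsf A$ is scalar, it acts separately on $p$, $q$ and $p-iq$. So it suffices to bound this constant for the weights $\Omega_-^2\varpi^{\pm2}$ and $\Omega_+^2\min(\varpi^2,\varpi^{-2})$.

Divide each weight by its limit as $|j|\to\infty$. It then has the following behaviour:
\begin{itemize}
\item for $|j|\le r/2$ it is comparable to $\min(1,J/\min(r,R))^{\pm2s}$;
\item for $r/2\le|j|\le2r$ it is comparable to a power $\pm\frac12$ of $\big(\big||j|-k_1r\big|+k_2r+r^{1/3}\big)/r$;
\item for $|j|\ge2r$ it is comparable to $1$.
\end{itemize}
All exponents lie in $(-1,1)$. On an interval shorter than $r/10$ the weight is thus comparable to a single truncated power, which satisfies the $A_2$ condition uniformly. On longer intervals the averages of the weight and of its inverse are bounded.
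\end{proof}

\subsection{Conclusion}
Let $\bar\varpi=\max(\varpi,\varpi^{-1})$. Then $\bar\varpi\lesssim k_2^{-1/4}$, and uniformly in $j$ and $k$,
\begin{equation}\label{eq-varpi}
\int_\ell^{2\ell}\bar\varpi^2\,dr\lesssim\ell\qquad(\ell\ge1).
\end{equation}
Put $\|y\|_*^2=\sum_m\sup_r|y^{(m)}|^2_{j,r}$. For $\sigma>\frac12$, with $L^2$ norms taken in $dr\,d\theta$, \eqref{eq-varpi} gives
\begin{equation}\label{eq-emb}
\|r^{-\sigma}y\|\lesssim\|y\|_*,\qquad\sum_m\Big(\int|f^{(m)}|_{j,r}\,dr\Big)^2\lesssim\|\min(r,R)^{2s}r^\sigma f\|^2 .
\end{equation}

Multiply $y$ by a radial cutoff which equals $1$ on $[3,l]$ and is supported in $[2,l+1]$. Apply Lemma \ref{lem-ode} to each mode and sum the squares. The source terms are estimated as follows, where $y$ now denotes the truncated function.
\begin{itemize}
\item By Minkowski's inequality, Lemma \ref{lem-A2} and \eqref{eq-BV}, the term with $\mathsf A$ contributes $o(1)\sup_r\|y\|_r$. This supremum is finite by the trace theorem, and it is at most $\|y\|_*$.
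\item By \eqref{eq-emb} with $\sigma=\rho/2$, the term with $V_R$ contributes $O(R^{2s-\rho})\|r^{-\rho/2}y\|$, which is finite and $o(1)\|y\|_*$.
\item By \eqref{eq-emb} and \eqref{eq-ims}, the term with $F$ and the inner cutoff contribute $O(\|\x^2F\|+\|u\|_{1<r<4})$.
\item The contribution of the outer cutoff tends to zero as $l\to\infty$ for fixed $k$ and $R$, because $u,\cD u\in L^2$.
\end{itemize}
Absorbing the first two terms and letting $l\to\infty$, we obtain
\begin{equation}\label{eq-star}
\|\mathbf 1_{\{r\ge3\}}y\|_*\lesssim\|\x^2F\|+\|u\|_{1<r<4}.
\end{equation}
Together with \eqref{eq-emb} this proves (i).

For fixed $m$ and large $r$, \eqref{eq-star} shows that the $m$-th coefficient of $p-iq=(1-i)(y_1+iy_2)$ is $O(\min(r,R)^{-2s})$. Since $\varphi\to0$, this proves (ii).

To prove (iii), let $z'=k'^2$, and let $\tilde y$ be associated with $\tilde u$ and $\bar k'$. Put
$$
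\mathcal I=\int\big(\bar{\tilde y}_1y_1+\bar{\tilde y}_2y_2\big)\,d\theta,\qquad\mathcal W=\int\big(\bar{\tilde y}_1y_2-\bar{\tilde y}_2y_1\big)\,d\theta .
$$
Both integrands are linear combinations of $\overline{(\tilde p-i\tilde q)}(p-iq)$ and $\overline{(\tilde p+i\tilde q)}(p+iq)$. In each product one factor is controlled with the weight $\Omega_+$ and the other with $\Omega_-$. As $\Omega_+\Omega_-=\min(r,R)^{2s}$, \eqref{eq-star} and \eqref{eq-varpi} give
\begin{equation}\label{eq-IW}
\int_\ell^{2\ell}(|\mathcal I|+|\mathcal W|)\,dr\lesssim\ell^{1-2s}\qquad(3\le\ell\lesssim R).
\end{equation}

Let $\vartheta(r)$ increase smoothly from $0$ to $1$ on $[\ell,2\ell]$, with $|\vartheta'|\lesssim1/\ell$. Green's formula gives
$$
(z-z')\ip{\vartheta\tilde u}u=\ip{\tilde F}{\vartheta u}-\ip{\vartheta\tilde u}F+\iint\vartheta'\,\big(k\,\bar{\tilde y}_1y_2-k'\,\bar{\tilde y}_2y_1\big)\,dr\,d\theta .
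$$
By (i) the first two terms are $O(\ell^{-1})$. By \eqref{eq-IW}, \eqref{eq-star} and \eqref{eq-varpi} the last one is $O(\ell^{-2s}+|z-z'|)$.

On the other hand, testing the equation for $u$ with $(1-\vartheta)\tilde u$ gives
$$
\ip{(1-\vartheta)\cD\tilde u}{\cD u}=z\ip{(1-\vartheta)\tilde u}u+O(1).
$$
Summing \eqref{eq-IW} dyadically, and using \eqref{eq-ims} for $r<3$, we get
$$
\Big(1+\frac k{k'}\Big)\ip{(1-\vartheta)\tilde u}u=\int_3^\infty(1-\vartheta)\,\mathcal I\,dr+O(1)=O(\ell^{1-2s}).
$$
Altogether $|(z-z')\ip{\tilde u}u|\lesssim|z-z'|\,\ell^{1-2s}+\ell^{-2s}$. The choice $\ell=3+\min(R,|z-z'|^{-1})$ proves (iii). \qed

\end{document}
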